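\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{remark}
\newtheorem*{com}{Comment}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}_d}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{Smoothness of the similarity map along typical rays:\\
a proof by Cauchy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M$ be the connectedness locus of the family $z^d+c$. Graczyk and
\'Swi\c{a}tek proved that, for almost every $c_0\in\partial\M$ with respect to
the harmonic measure, the similarity map from the dynamical plane to the
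parameter plane has a continuous derivative along the external ray landing at
$c_0$. We give a short proof based on B\"ottcher coordinates and classical
function theory. By the Borel--Cantelli lemma, the dynamical ray cut at
potential $t$ moves holomorphically over a disk of parameters of radius
$t^{\varepsilon}$, whereas the parameter ray at potential $t$ is already within
$O(t^{1/2})$ of $c_0$. The inequalities of Cauchy and Harnack do the rest. The
argument also gives nontangential convergence and a power rate.
\end{abstract}

\section{Introduction}

A basic principle of complex dynamics is that the parameter plane near a
bifurcation parameter looks like the dynamical plane near the critical value.
We consider it for the polynomials $f_c(z)=z^d+c$, with $d\geq 2$ fixed. Let
$\K_c$ be the filled Julia set of $f_c$ and let $\M=\{c:\ 0\in\K_c\}$ be the
connectedness locus.

The principle goes back to Douady and Hubbard~\cite{dh}. It was made precise by
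Tan Lei~\cite{tan} when the critical point is strictly preperiodic, and by
Rivera-Letelier~\cite{rl} at semihyperbolic parameters. In both cases the
critical orbit falls into a hyperbolic set, which moves holomorphically over a
fixed neighborhood of the parameter. No such set is available at parameters
typical for the harmonic measure, because their critical point is recurrent.
For these parameters Graczyk and \'Swi\c{a}tek~\cite{gs00} and
Smirnov~\cite{sm} established the Collet--Eckmann condition, and Graczyk and
\'Swi\c{a}tek~\cite{fine} constructed quasiconformal similarity maps. A
similarity at typical parameters of general algebraic families, along a set of
scales of large density, was obtained later by Ji and Xie~\cite{jx}.

The main theorem of~\cite{gs19} says that the maps of~\cite{fine} are $C^1$
along the external ray of the critical value. The purpose of this paper is to
prove that theorem by elementary means.

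\subsection{Similarity structures}

Let $\Psi$ be the conformal map of $\{|u|>1\}$ onto $\C\setminus\M$ with
$\Psi(u)/u\to1$ at $\infty$. For $c\in\M$, let $\Psi_c$ be the map onto
$\C\setminus\K_c$ normalized in the same way. The images of the half-line
$\arg u=\theta$ are the parameter ray and the dynamical ray of angle $\theta$.
They are the hyperbolic geodesics issuing from $\infty$. Almost every parameter
ray lands at a point $c(\theta)\in\partial\M$, and the harmonic measure
$\omega$ is the image of the normalized Lebesgue measure under
$\theta\mapsto c(\theta)$.

The similarity map is provided by Theorem~3 of~\cite{fine}. We list only the
properties which concern us.

\begin{fact}\label{fa:sim}
For $\omega$-almost every $c_0$ there are a quasiconformal homeomorphism
$\Upsilon_{c_0}$ of $\C$ fixing $c_0$, a Jordan disk $U\ni c_0$ and a compact
set $Z$ such that
\begin{description}
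\item{\rm (i)} $Z$ does not meet the dynamical ray $\gamma$ of $f_{c_0}$ which
lands at $c_0$,
\item{\rm (ii)} $\Upsilon_{c_0}=\Psi\circ\Psi_{c_0}^{-1}$ on $U\setminus Z$,
\item{\rm (iii)} the maximal dilatation of $\Upsilon_{c_0}$ on $\D(c_0,r)$
tends to $1$ as $r\to0$,
\item{\rm (iv)} $\Upsilon_{c_0}$ has a complex derivative at $c_0$.
\end{description}
\end{fact}

\paragraph{Smoothness along the ray.}
The following is Theorem~1 of~\cite{gs19}. It concerns the part of the ray in
$U$, since this is where the similarity map is prescribed.

\begin{theo}[Graczyk--\'Swi\c{a}tek]\label{th:main}
For $\omega$-almost every $c_0\in\partial\M$, the derivative
$D_z\Upsilon_{c_0}(z)$ is continuous on $(\gamma\cup\{c_0\})\cap U$.
\end{theo}

We deduce it from a statement about the two Riemann maps alone. The proof of
that statement does not use Fact~\ref{fa:sim} or any other known property of
typical parameters.

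\begin{theo}\label{th:ratio}
For almost every $\theta$ there is a number $\tau_0\in\C\setminus\{0\}$ with
the following property. Put $c_0=c(\theta)$. For every $\beta\in(0,1/2)$, as
$u\to e^{i\theta}$ in any Stolz angle,
\begin{align}
\frac{\Psi_{c_0}'(u)}{\Psi'(u)}&=\tau_0+O\bigl((|u|-1)^{\beta}\bigr),
\label{eq:der}\\
\frac{\Psi_{c_0}(u)-c_0}{\Psi(u)-c_0}&=\tau_0+O\bigl((|u|-1)^{\beta}\bigr).
\label{eq:quot}
\end{align}
\end{theo}

\paragraph{The method and earlier work.}
The proof in~\cite{gs19}, the only one known to us, estimates the set $Z$ on
which $\Upsilon_{c_0}$ may fail to be holomorphic. It relies on nested Yoccoz
pieces and their first entry maps, the Lyapunov exponent of the critical value,
a conformal measure of exponent smaller than $2$, an accessibility theorem, and
a differentiability criterion of Gutlyanski\u{\i} and Martio. None of these
appears below, and we never estimate $Z$.

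We use instead the classical device of~\cite{dh}. A dynamical ray moves
holomorphically with $c$ for as long as its forward images miss the critical
value, and a parameter ray consists of the solutions of $\Psi_c(u)=c$. For the
angle $\theta$, the motion can break down only on the parameter rays of angles
$d^k\theta$, $k\geq1$. The new point is Proposition~\ref{pr:sep}: typically the
$k$-th of these rays stays at distance at least $\mathrm{const}\cdot k^{-6}$
from $c_0$. Only the first $O(\log(1/t))$ of them can obstruct the motion above
potential $t$. So the motion exists on a disk which shrinks very slowly with
$t$, and this is almost as good as the fixed neighborhood of the nonrecurrent
case.

The idea of treating the digits of $\theta$ as independent random variables
comes from~\cite{gs00,sm}. Polynomial recurrence of the critical orbit, a
counterpart of Proposition~\ref{pr:sep} in the dynamical plane, is proved
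in~\cite{jx} by pluripotential theory. Cauchy estimates for the speed of a
holomorphic motion are standard; see for instance~\cite[Section~3]{ck}. The
derivatives of $\Psi_c$ and $\Psi_{c_0}$ are compared, along a sequence of
scales and by a different argument, in Section~4 of~\cite{gs19}.

\subsection{Transversality function}

The constant $\tau_0$ is a value of the series of Benedicks and
Carleson~\cite{bc},
\[
\T(c)=\sum_{n=0}^{\infty}\frac{1}{(f_c^n)'(c)}\;.
\]
This recovers the principal application of Theorem~\ref{th:main}
in~\cite{gs19}.

\begin{coro}\label{co:trans}
For $\omega$-almost every $c_0$ the series $\T(c_0)$ converges, and
$\T(c_0)=\tau_0=1/D_z\Upsilon_{c_0}(c_0)$.
\end{coro}

As in~\cite{gs19}, the convergence of the series is taken from~\cite{gs00}.
That result plays no role in Theorems~\ref{th:main} and~\ref{th:ratio}. The
results of~\cite{gs19} on deep points and on the geometry of $\partial\M$ are
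not treated here.

\section{Constructions}

\subsection{Preliminaries}

\paragraph{B\"ottcher coordinates.}
We work in the half-plane $\HH=\{\re w>0\}$ and write
\[
\psi(w)=\Psi(e^w),\qquad \psi_c(w)=\Psi_c(e^w).
\]
The following facts are standard~\cite{dh,cg}.
\begin{itemize}
\item The Green function $G_c(z)=\lim d^{-n}\log^+|f_c^n(z)|$ is continuous in
$(c,z)$, vanishes exactly on $\K_c$, and satisfies $G_c\circ f_c=d\,G_c$. The
set $\{z:G_c(z)\leq1\}$ is bounded, locally uniformly in $c$.
\item For arbitrary $c$, let $\Psi_c$ denote the inverse B\"ottcher coordinate.
Then $\psi_c(w)$ is holomorphic in both variables on
\[
\Omega=\{(c,w):\ \re w>G_c(0)\},
\]
and on this set
\[
f_c(\psi_c(w))=\psi_c(dw),\qquad G_c(\psi_c(w))=\re w,\qquad \psi_c'(w)\neq0 .
\]
\item $(\psi(w),w)\in\Omega$ for all $w\in\HH$, and for $(c,w)\in\Omega$,
\begin{equation}\label{eq:dh}
\psi_c(w)=c\iff c=\psi(w).
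\end{equation}
\end{itemize}

\paragraph{Cones.}
For an integer $A\geq1$ put
\[
S_A(\theta)=\{t+i\phi:\ t>0,\ |\phi-\theta|<At\}.
\]
Near their vertices these cones correspond to the Stolz angles at
$e^{i\theta}$. We have $d^kS_A(\theta)=S_A(d^k\theta)$. If $w\in S_A(\theta)$
and $t=\re w$, then
\begin{equation}\label{eq:cone}
\D(w,t/4)\subset S_{2A}(\theta)\cap\{v:\ t/2<\re v<2t\}.
\end{equation}
Suppose that $F$ is holomorphic and $F'(w)=O(t^{\beta-1})$ near the vertex of
$S_A(\theta)$, with $\beta>0$. Then $F$ has a limit $F_0$ at the vertex and
$F(w)=F_0+O(t^\beta)$. To see this, integrate from $w$ vertically to the axis
of the cone and then along the axis.

\paragraph{Function theory.}
We use three classical results; see~\cite{du,ga,po}.

\begin{fact}\label{fa:class}\leavevmode
\begin{description}
\item{\rm (a)} {\rm (Distortion theorem.)} If $g$ is univalent in $\{|u|>1\}$
and $g(u)/u\to1$ at $\infty$, then $|g'(u)|\geq1-|u|^{-2}$.
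\item{\rm (b)} {\rm (Prawitz, Hardy--Littlewood.)} The univalent functions $g$
in the unit disk with $g(0)=0$, $g'(0)=1$ form a bounded subset of the Hardy
space $H^{1/3}$. Consequently, for $\alpha>1$,
\[
\int_0^{2\pi}\sup\bigl\{|g(\zeta)|^{1/3}:\
|\zeta-e^{i\phi}|<\alpha(1-|\zeta|)\bigr\}\,d\phi\leq C(\alpha).
\]
\item{\rm (c)} {\rm (Privalov.)} A holomorphic function on $\HH$ with
nontangential limit $0$ on a set of positive length vanishes identically.
\end{description}
\end{fact}

\subsection{Holomorphic motion of a truncated cone}

\begin{prop}\label{pr:motion}
Let $B$ be a disk and $W=S_A(\theta)\cap\{\re w>s\}$, where $s>0$. Suppose that
\[
B\cap\psi(d^kW)=\emptyset\qquad\text{for all }k\geq1 .
\]
Then there is a holomorphic function $h$ on $B\times W$ which equals
$\psi_c(w)$ at the points of $\Omega$ and satisfies $G_c(h(c,w))=\re w$ and
$\partial_wh\neq0$ everywhere.
\end{prop}

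\begin{proof}
By descending induction on $k$, we construct a function $h_k$ on
$B\times d^kW$ with these three properties. Then $h=h_0$. For large $k$ we have
$B\times d^kW\subset\Omega$, and we take $h_k(c,w)=\psi_c(w)$.

Let $h_k$ be given, $k\geq1$. We claim that $h_k(c,w)\neq c$. Otherwise
$\re w=G_c(c)=d\,G_c(0)$, so $(c,w)\in\Omega$ and $\psi_c(w)=c$.
By~(\ref{eq:dh}), $c=\psi(w)\in B\cap\psi(d^kW)$, which is excluded.

Thus $h_k(c,dw)-c$ has holomorphic $d$-th roots on the convex set
$B\times d^{k-1}W$. The part of this set lying in $\Omega$ is connected: each
of its points can be moved to the right into the convex part where
$\re w>\sup_{c\in B}G_c(0)$. On the part lying in $\Omega$ we have
$\psi_c(w)^d=h_k(c,dw)-c$, so one of the roots agrees with $\psi_c(w)$ there.
Call it $h_{k-1}$. The other two properties follow from
$f_c(h_{k-1}(c,w))=h_k(c,dw)$.
\end{proof}

\section{Metric estimates}

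In this section we use only that $\Psi$ is the Riemann map of the complement of
a continuum.

\subsection{Two properties of the Riemann map}

The first lemma is due to Seidel and Walsh~\cite{sw}, and the second is a weak
form of Beurling's estimate for harmonic measure. We include the short proofs.

\begin{lem}\label{le:growth}
For almost every $\theta$ and every $A$ there is $C$ such that
\[
|\psi'(w)|\leq Ct^{-1/2},\qquad |\psi(w)-c(\theta)|\leq Ct^{1/2}
\]
for all $w\in S_A(\theta)$ with $t=\re w\leq1$.
\end{lem}

\begin{proof}
Let $E(\theta)$ be the area integral of $|\psi'(v)|^2/\re v$ over
$S_{2A}(\theta)\cap\{\re v<2\}$. A point $v$ belongs to $S_{2A}(\theta)$ for an
interval of angles $\theta$ of length $4A\re v$. By Fubini's theorem and
periodicity,
\[
\int_0^{2\pi}E(\theta)\,d\theta
=4A\cdot\operatorname{area}\Psi(\{1<|u|<e^2\})<\infty .
\]
So $E(\theta)$ is finite almost everywhere. By~(\ref{eq:cone}) and the mean
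value inequality on $\D(w,t/4)$, we get $|\psi'(w)|^2\leq32E(\theta)/(\pi t)$.
The second bound follows by integration.
\end{proof}

\begin{lem}\label{le:hit}
For $a\in\M$ and $r>0$, the set of $\phi\in[0,2\pi)$ with
$\dist(a,\psi(S_A(\phi)))<r$ has measure at most $C_A\,r^{1/3}$, where $C_A$
depends only on $A$.
\end{lem}

\begin{proof}
The function $g(\zeta)=1/(\Psi(1/\zeta)-a)$ is univalent in the unit disk, with
$g(0)=0$ and $g'(0)=1$. The substitution $\zeta=e^{-w}$ sends $S_A(\phi)$ into
the region $|\zeta-e^{-i\phi}|<2(A+1)(1-|\zeta|)$. Apply
Fact~\ref{fa:class}(b) and Chebyshev's inequality.
\end{proof}

\subsection{Slow recurrence of parameter rays}

\begin{prop}\label{pr:sep}
For almost every $\theta$ and every $A$ there is $\kappa>0$ such that
\[
\dist\bigl(c(\theta),\psi(S_A(d^k\theta))\bigr)\geq\kappa\,k^{-6}
\qquad\text{for all }k\geq1 .
\]
\end{prop}

The reason is that $c(\theta)$ is nearly determined by the first $k$ digits of
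$\theta/2\pi$ in base $d$, while $d^k\theta$ is independent of these digits.

\begin{proof}
Divide $[0,2\pi)$ into $d^k$ equal intervals. For such an interval $I$, with
midpoint $m_I$, put $w_I=|I|+im_I$ and choose a point $a_I\in\M$ nearest to
$\psi(w_I)$. Set $a_k(\theta)=a_I$ for $\theta\in I$.

If $\theta\in I$, then $w_I\in S_1(\theta)$. Since $c(\theta)\in\M$,
Lemma~\ref{le:growth} gives, for almost every $\theta$ and all large $k$,
\begin{equation}\label{eq:freeze}
|a_k(\theta)-c(\theta)|\leq2|\psi(w_I)-c(\theta)|\leq C(\theta)\,d^{-k/2}.
\end{equation}
As $\theta$ runs through $I$, the point $a_k(\theta)$ stays fixed and
$d^k\theta$ goes once around the circle. Apply Lemma~\ref{le:hit} on each $I$
and add the results. We find that the set of $\theta\in[0,2\pi)$ with
\[
\dist\bigl(a_k(\theta),\psi(S_A(d^k\theta))\bigr)<k^{-6}
\]
has measure at most $C_Ak^{-2}$. By the Borel--Cantelli lemma
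and~(\ref{eq:freeze}), for almost every $\theta$ the distance in the statement
is at least $k^{-6}/2$ for all large $k$.

It remains to see that for each fixed $k$ this distance is almost everywhere
positive. For almost every $\theta$, the only point of $\M$ in the closure of
$\psi(S_A(d^k\theta))$ is the nontangential limit $c(d^k\theta)$. The function
$\psi(d^kw)-\psi(w)$ has no zeros in $\HH$, because $\Psi$ is injective. Hence
$c(d^k\theta)\neq c(\theta)$ almost everywhere, by Fact~\ref{fa:class}(c).
\end{proof}

\section{Distortion estimates}

\subsection{Proof of Theorem~\ref{th:ratio}}

Consider the function
\[
\tau(w)=\frac{\psi_c'(w)\big|_{c=\psi(w)}}{\psi'(w)}\;,
\]
which is holomorphic and has no zeros in $\HH$. We show that it converges at
$i\theta$ and that it is close to both quotients of Theorem~\ref{th:ratio}.

Fix $\theta$ for which Lemma~\ref{le:growth} and Proposition~\ref{pr:sep} hold,
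and put $c_0=c(\theta)$. Fix $A$ and $\beta\in(0,1/2)$, and define
$\varepsilon>0$ by $\beta=\frac12-3\varepsilon$. Let $w\in S_A(\theta)$, with
$t=\re w$ small. The constants below do not depend on $w$.

\paragraph{Step I. The motion.}
Put
\[
B=\D(c_0,t^{\varepsilon}),\qquad W=S_{2A}(\theta)\cap\{v:\ \re v>t/2\}.
\]
Let $k\geq1$. If $d^kt\geq2$, then $\psi(d^kW)$ is contained in
$\psi(\{\re v>1\})$, which lies at a fixed positive distance from $\M$. If
$d^kt<2$, then Proposition~\ref{pr:sep} gives
\[
\dist(c_0,\psi(d^kW))\geq\kappa\,\bigl(\log_d(2/t)\bigr)^{-6}.
\]
For small $t$ both bounds exceed $t^\varepsilon$. So
Proposition~\ref{pr:motion} provides a function $h$ on $B\times W$. Since
$c_0\in\M$, we have $h(c_0,\cdot)=\psi_{c_0}$.

\paragraph{Step II. Cauchy and Harnack.}
{\em For $c$ in the disk $B'=\D(c_0,t^\varepsilon/2)$,}
\begin{equation}\label{eq:cauchy}
|\partial_ch(c,w)|\leq Ct^{-\varepsilon},\qquad
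|\partial_c^2h(c,w)|\leq Ct^{-2\varepsilon},\qquad
\left|\frac{\partial_c\partial_wh(c,w)}{\partial_wh(c,w)}\right|
\leq Ct^{-2\varepsilon}.
\end{equation}

By~(\ref{eq:cone}), $h$ is defined on $B\times\D(w,t/4)$. It is bounded there
by a constant, because $G_c(h)\leq1$. Cauchy's inequalities give the first two
bounds, and also $|\partial_wh(c,w)|<C_1/t$ for $c\in B$. As $\partial_wh$ has
no zeros,
\[
p(c)=\log\frac{C_1}{t\,|\partial_wh(c,w)|}
\]
is a positive harmonic function on $B$. By Fact~\ref{fa:class}(a),
$|\partial_wh(c_0,w)|=|\psi_{c_0}'(w)|\geq2\sinh t$, so
$p(c_0)\leq C\log(1/t)$. Harnack's inequality now yields
$|\nabla p|\leq Ct^{-\varepsilon}\log(1/t)$ on $B'$. This implies the third
bound, whose left-hand side equals $|\nabla p|$.

\paragraph{Step III. Convergence of $\tau$.}
Put $c_1=\psi(w)$. By Lemma~\ref{le:growth},
\begin{equation}\label{eq:close}
|c_1-c_0|\leq Ct^{1/2},
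\end{equation}
so $c_1\in B'$ for small $t$. For $v$ near $w$, the point $(\psi(v),v)$ lies in
$\Omega$, and~(\ref{eq:dh}) reads $h(\psi(v),v)=\psi(v)$. Differentiating, we
get
\begin{equation}\label{eq:tau}
\tau(v)=\frac{\partial_wh(\psi(v),v)}{\psi'(v)}=1-\partial_ch(\psi(v),v).
\end{equation}
In particular $|\tau(w)|\leq Ct^{-\varepsilon}$. Differentiate once more and
use $\partial_wh=\tau\psi'$. With the derivatives of $h$ taken at $(c_1,w)$,
\[
\tau'(w)=-\psi'(w)\left(\partial_c^2h
+\tau(w)\,\frac{\partial_c\partial_wh}{\partial_wh}\right)
=O\bigl(t^{-1/2-3\varepsilon}\bigr)=O\bigl(t^{\beta-1}\bigr),
\]
by Lemma~\ref{le:growth} and~(\ref{eq:cauchy}). Therefore $\tau$ has a finite
limit $\tau_0$ at the vertex of $S_A(\theta)$, and
\begin{equation}\label{eq:limit}
\tau(w)=\tau_0+O(t^\beta).
\end{equation}
This holds for every $A$ and almost every $\theta$. By
Fact~\ref{fa:class}(c), $\tau_0\neq0$ for almost every $\theta$.

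\paragraph{Step IV. Passing from $c_1$ to $c_0$.}
Integrate the third bound of~(\ref{eq:cauchy}) over the segment
$[c_1,c_0]\subset B'$. By~(\ref{eq:close}) and~(\ref{eq:tau}),
\[
\frac{\psi_{c_0}'(w)}{\psi'(w)}
=\tau(w)\,\frac{\partial_wh(c_0,w)}{\partial_wh(c_1,w)}
=\tau(w)\bigl(1+O(t^{1/2-2\varepsilon})\bigr).
\]
Next, expand $h(\cdot,w)$ at its fixed point $c_1$, using the second bound
of~(\ref{eq:cauchy}):
\[
\psi_{c_0}(w)=h(c_0,w)=c_1+\partial_ch(c_1,w)(c_0-c_1)
+O\bigl(t^{-2\varepsilon}|c_1-c_0|^2\bigr).
\]
Subtract $c_0$ and divide by $c_1-c_0$. By~(\ref{eq:close})
and~(\ref{eq:tau}) again,
\[
\frac{\psi_{c_0}(w)-c_0}{\psi(w)-c_0}=\tau(w)+O(t^{1/2-2\varepsilon}).
\]
Together with~(\ref{eq:limit}), these two estimates are~(\ref{eq:der})
and~(\ref{eq:quot}) for $u=e^w$. \qed

\subsection{Proof of Theorem~\ref{th:main}}

For almost every $\theta$, Theorem~\ref{th:ratio} holds and
Fact~\ref{fa:sim} applies to $c_0=c(\theta)$. By~(\ref{eq:quot}), the dynamical
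ray of angle $\theta$ lands at $c_0$. Typically no other ray does (the standard
argument is recalled in Section~\ref{se:unique}), so this ray is $\gamma$.

Let $z=\Psi_{c_0}(u)\in\gamma\cap U$. By (i) and (ii) of Fact~\ref{fa:sim},
$\Upsilon_{c_0}$ coincides with the holomorphic map $\Psi\circ\Psi_{c_0}^{-1}$
near $z$. So its derivative is continuous at $z$, and by~(\ref{eq:der}),
\[
D_z\Upsilon_{c_0}(z)=\frac{\Psi'(u)}{\Psi_{c_0}'(u)}\longrightarrow
\frac1{\tau_0}\qquad\text{as }z\to c_0\text{ along }\gamma .
\]
The derivative at $c_0$ can be computed along $\gamma$. By~(\ref{eq:quot}),
\[
D_z\Upsilon_{c_0}(c_0)=\lim_{\gamma\ni z\to c_0}
\frac{\Upsilon_{c_0}(z)-c_0}{z-c_0}
=\lim\frac{\Psi(u)-c_0}{\Psi_{c_0}(u)-c_0}=\frac1{\tau_0}\;.
\]
The two values agree, which proves the theorem. \qed

\begin{com}
Property (iv) of Fact~\ref{fa:sim} served only to know that
$D_z\Upsilon_{c_0}(c_0)$ exists. Even this can be dispensed with; see
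Section~\ref{se:conf}.
\end{com}

\subsection{Proof of Corollary~\ref{co:trans}}

We follow the end of Section~4 of~\cite{gs19}. Let $c=\psi(w)$ and
$\xi_n(c)=f_c^n(c)$. Near $(c,c)$, the Green function is a uniform limit of the
pluriharmonic functions $d^{-n}\log|f_c^n(z)|$, so the limit may be
differentiated. This gives
\[
\frac1{\psi'(w)}=2\,\partial_c\bigl[G_c(c)\bigr]
=\lim_{n\to\infty}\frac{\xi_n'(c)}{d^n\xi_n(c)},\qquad
\frac1{\psi_c'(w)}=2\,\partial_zG_c(z)\big|_{z=c}
=\lim_{n\to\infty}\frac{(f_c^n)'(c)}{d^n\xi_n(c)}.
\]
Since $\xi_{n+1}'=f_c'(\xi_n)\,\xi_n'+1$, the quotient
$\xi_n'(c)/(f_c^n)'(c)$ is the $n$-th partial sum of $\T(c)$. Hence
$\tau(w)=\T(\psi(w))$.

Theorem~1.2 of~\cite{gs00} states that for almost every $\theta$ there are
$K>0$ and $\lambda>1$ such that $|(f_c^n)'(c)|\geq K\lambda^n$ for all
$n\geq1$ and all $c$ in the closure of the parameter ray of angle $\theta$. So
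the series $\T$ converges uniformly on that closure, and
$\T(c_0)=\lim_{t\to0}\tau(t+i\theta)=\tau_0$. We have already seen that
$D_z\Upsilon_{c_0}(c_0)=1/\tau_0$. \qed

\section{Appendix}

\subsection{Uniqueness of the ray landing at $c_0$}\label{se:unique}

Uniqueness is implicit in the statement of Fact~\ref{fa:sim}. For completeness
we recall the proof, which is a standard argument with lengths of leaves going
back to Thurston~\cite{th}.

Almost every $\theta$ has a dense orbit under multiplication by $d$ modulo
$2\pi$. Take such an angle, whose dynamical ray lands at $c_0$. Suppose that a
second ray, of angle $\theta'$, also lands at $c_0$. Let $\ell_k\in[0,\pi]$ be
the distance between $d^k\theta$ and $d^k\theta'$ on the circle, so that
$\ell_0>0$. The $2d$ preimages of the two rays land at $0$. They cut the plane
into sectors of angular widths $\ell_0/d$ and $(2\pi-\ell_0)/d$.

The critical point is not periodic, since $c_0$ is in the Julia set. So the
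rays of angles $d^k\theta$ and $d^k\theta'$ land together at a point other than
$0$, and lie in the same sector. Thus $d\ell_k\leq2\pi-\ell_0$ and
\[
\ell_{k+1}=\min(d\ell_k,\,2\pi-d\ell_k)\geq\min(\ell_k,\ell_0).
\]
By induction, $\ell_k\geq\ell_0$ for all $k$. But some $d^k\theta$ lies in a
sector of width $\ell_0/d$, and then $\ell_k\leq\ell_0/d$, a contradiction.

\subsection{Property (iv) of Fact~\ref{fa:sim} follows from the others}
\label{se:conf}

Put $F_r(\zeta)=(\Upsilon_{c_0}(c_0+r\zeta)-c_0)/r$, and choose $\zeta_r$ with
$|\zeta_r|=1$ and $c_0+r\zeta_r\in\gamma$. By (i), (ii) and~(\ref{eq:quot}),
$F_r(\zeta_r)/\zeta_r\to1/\tau_0$ as $r\to0$. The maps $F_r$ are uniformly
quasiconformal and fix $0$. So every sequence $r\to0$ has a subsequence along
which they converge locally uniformly to a quasiconformal homeomorphism of
$\C$; see~\cite{lv}. By (iii) the limit is conformal, hence linear, and its
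slope must be $1/\tau_0$. Therefore $F_r(\zeta)\to\zeta/\tau_0$ uniformly on
$|\zeta|=1$. This says that $\Upsilon_{c_0}$ has the complex derivative
$1/\tau_0$ at $c_0$.

\begin{thebibliography}{99}

\bibitem{bc} M. Benedicks, L. Carleson, \emph{On iterations of $1-ax^2$ on
$(-1,1)$}, Ann. of Math. 122 (1985), 1--25.

\bibitem{cg} L. Carleson, T. Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem{ck} Y.-C. Chen, T. Kawahira, \emph{From Cantor to semi-hyperbolic
parameters along external rays}, Trans. Amer. Math. Soc. 372 (2019),
7959--7992.

\bibitem{dh} A. Douady, J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes
complexes I, II}, Publ. Math. d'Orsay, 1984--1985.

\bibitem{du} P. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{ga} J. Garnett, \emph{Bounded Analytic Functions}, Academic Press,
1981.

\bibitem{gs00} J. Graczyk, G. \'Swi\c{a}tek, \emph{Harmonic measure and
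expansion on the boundary of the connectedness locus}, Invent. Math. 142
(2000), 605--629.

\bibitem{fine} J. Graczyk, G. \'Swi\c{a}tek, \emph{Fine structure of
connectedness loci}, Math. Ann. 369 (2017), 49--108. Announced in C. R. Math.
Acad. Sci. Paris 349 (2011), 309--314.

\bibitem{gs19} J. Graczyk, G. \'Swi\c{a}tek, \emph{Analytic structures and
harmonic measure at bifurcation locus}, arXiv:1904.09434.

\bibitem{jx} Z. Ji, J. Xie, \emph{DAO for curves}, arXiv:2302.02583.

\bibitem{lv} O. Lehto, K. I. Virtanen, \emph{Quasiconformal Mappings in the
Plane}, Springer, 1973.

\bibitem{po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.

\bibitem{rl} J. Rivera-Letelier, \emph{On the continuity of Hausdorff dimension
of Julia sets and similarity between the Mandelbrot set and Julia sets}, Fund.
Math. 170 (2001), 287--317.

\bibitem{sw} W. Seidel, J. L. Walsh, \emph{On the derivatives of functions
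analytic in the unit circle and their radii of univalence and of $p$-valence},
Trans. Amer. Math. Soc. 52 (1942), 128--216.

\bibitem{sm} S. Smirnov, \emph{Symbolic dynamics and Collet--Eckmann
conditions}, Internat. Math. Res. Notices 2000, no.~7, 333--351.

\bibitem{tan} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia
sets}, Comm. Math. Phys. 134 (1990), 587--617.

\bibitem{th} W. Thurston, \emph{On the geometry and dynamics of iterated
rational maps}, in: Complex Dynamics: Families and Friends, A K Peters, 2009.

\end{thebibliography}

\end{document}
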